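\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\CY}{\mathrm{CY}_4}
\newcommand{\RG}{\mathbf{R}\Gamma}
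\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Grad}{Grad}

\title[A product formula for tautological stable pair invariants]{A product formula for tautological stable pair invariants of Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cao and Toda conjectured a product formula for the tautological invariants of $Z_t$-stable pairs on a fibered Calabi-Yau 4-fold, in terms of Gopakumar-Vafa invariants of the 4-fold and of a divisor. We prove their conjecture in all degrees and all chambers. Neither the fibration nor the divisor is needed: a product formula holds for every line bundle $L$ and every curve class whose effective summands all have $L$-degree zero. We also lift the formula to $K$-theory. The proof combines a wall-crossing argument with the work of Karpov and Karpov-Thimm on universal curve counting.
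\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a Calabi-Yau 4-fold, by which we mean a smooth complex projective 4-fold with a trivialization of $K_X$. Klemm and Pandharipande \cite{KP} rewrote the Gromov-Witten invariants of $X$ in terms of Gopakumar-Vafa (GV) type invariants
\[
n_{0,\beta}(\gamma),\qquad n_{1,\beta}\qquad (\beta\in H_2(X,\ZZ),\ \gamma\in H^4(X,\QQ)).
\]
Cao, Maulik and Toda \cite{CMT} predicted that these numbers also govern Pandharipande-Thomas (PT) stable pairs with primary insertions. Karpov and Thimm \cite{KT} recently proved this, by extending Pardon's method \cite{Pardon} to dimension four.

This paper is about tautological insertions. Fix an ample divisor $\omega$. For irrational $t>0$, the moduli space $P^t_n(X,\beta)$ of $Z_t$-stable pairs $(F,s)$ with $[F]=\beta$ and $\chi(F)=n$ is projective, and has a virtual class of complex dimension $n$ \cite{CT1,BJ,OT1}. As $t$ grows, it passes from the Joyce-Song (JS) chamber to the PT chamber. Let $\FF$ be the universal sheaf. For a line bundle $L$ on $X$, Cao and Toda \cite{CT2} set
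\[
L^{[n]}=\mathbf{R}\pi_{P*}(\FF\otimes L),\qquad P^t_{n,\beta}(L)=\int_{[P^t_n(X,\beta)]^{\vir}}e(L^{[n]}),
\]
where $e$ is the Chern class in degree equal to the rank. Write $M(x)=\prod_{k\geqslant1}(1-x^k)^{-k}$.

\begin{conj}\label{conj}\emph{(\cite[Conjecture 1.1]{CT2})}
Let $\pi\colon X\to B$ be a projective surjective morphism, let $i\colon D\hookrightarrow X$ be a smooth divisor pulled back from a Cartier divisor $H$ on $B$, and put $L=\oO_X(D)$. For very general $t>0$ and a suitable orientation,
\[
\sum_{n,\ \pi_*\beta=0}P^t_{n,\beta}(L)q^ny^\beta
=\prod_{\substack{\beta\in H_2(D,\ZZ)\\ \pi_*\beta=0}}\ \prod_{1\leqslant k\leqslant t\omega\cdot\beta}\big(1-(-q)^ky^{i_*\beta}\big)^{k\,n_{0,\beta}(D)}
\prod_{\substack{\beta\in H_2(X,\ZZ)\\ \pi_*\beta=0}}M(y^\beta)^{n_{1,\beta}}.
\]
\end{conj}

As in \cite{CT2}, the condition $\pi_*\beta=0$ means that the curves of class $\beta$ lie in fibers of $\pi$. The number $n_{0,\beta}(D)$ is the virtual count of one dimensional stable sheaves on $D$ with class $\beta$ and $\chi=1$.

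Cao and Toda checked the conjecture for certain classes on elliptic fibrations, quintic fibrations and products. Their one calculation in all degrees and all $n$ is the JS chamber of $\oO_{\PP^1}(-1,-1)\times E$, with $E$ an elliptic curve, together with its equivariant form. Park \cite[Corollaries 0.7, 0.8]{Park} reduced $P^t_{n,\beta}(L)$ to integrals over moduli of stable sheaves when $\beta$ is irreducible, and in the JS chamber when $n$ and $\omega\cdot\beta$ are coprime. The theorem of Karpov and Thimm gives the coefficient of $q^0$ in the PT chamber.

\subsection{Our results}
Write $\beta'\leqslant\beta$ if $\beta-\beta'$ is effective or zero. We call an effective class $\beta$ \emph{$L$-null} if $L\cdot\beta'=0$ for all $0\leqslant\beta'\leqslant\beta$. The classes in Conjecture \ref{conj} are $L$-null. If $L$ is nef, so is every effective class with $L\cdot\beta=0$. For $\beta>0$, put
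\[
\sn_\beta(L)=\frac{n_{0,\beta}(\omega\cdot c_1(L))}{\omega\cdot\beta}.
\]
Throughout we use Karpov's canonical orientation, recalled in Section \ref{sec:or}.

\begin{thm}\label{A}\emph{(Theorem \ref{master})}
Let $L$ be any line bundle on a Calabi-Yau 4-fold $X$, and let $t>0$ be irrational. For every $L$-null class $\beta$ and every $n$, the invariant $P^t_{n,\beta}(L)$ is the coefficient of $q^ny^\beta$ in
\[
\prod_{\beta>0}\Big(M(y^\beta)^{n_{1,\beta}}\prod_{1\leqslant k\leqslant t\omega\cdot\beta}\big(1-(-q)^ky^\beta\big)^{k\,\sn_\beta(L)}\Big).
\]
\end{thm}

Since $P^t_{n,\beta}(L)=0$ unless $L\cdot\beta=0$, this determines all tautological invariants of all nef line bundles. For a general $L$, the condition $L\cdot\beta=0$ alone is not enough (Remark \ref{sharp}).

\begin{thm}\label{B}\emph{(Theorem \ref{divisor})}
In the setting of Conjecture \ref{conj} we have $\sn_\beta(L)=\sum_{i_*\beta'=\beta}n_{0,\beta'}(D)$. Hence Conjecture \ref{conj} holds.
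\end{thm}

\subsection{$K$-theoretic invariants}
The tautological invariants are limits of the Nekrasov genus \cite{Nek,CKM}
\[
\chi\Big(P^t_n(X,\beta),\ \widehat{\oO}^{\vir}\otimes\widehat\Lambda\big((L^{[n]}\otimes w)^\vee\big)\Big).
\]
Here $w$ is a formal weight, and $\widehat\Lambda(V)=\sum_i(-1)^i\Lambda^iV\otimes(\det V)^{-1/2}$ is extended multiplicatively to complexes. Virtual Riemann-Roch turns this genus into an integral over the virtual class. For $\gamma\in H^4(X,\QQ)$, let $K^t_{n,\beta}(L,\gamma)$ be the same integral with the extra insertion $\exp\tau(\gamma)$, where $\tau(\gamma)=\pi_{P*}(\ch_3(\FF)\gamma)$. The genus itself is the case $\gamma=0$.

\begin{thm}\label{C}\emph{(Theorem \ref{master})}
Under the hypotheses of Theorem \ref{A}, $K^t_{n,\beta}(L,\gamma)$ is the coefficient of $q^ny^\beta$ in
\[
\prod_{\beta>0}\Big(M(y^\beta)^{n_{1,\beta}}\prod_{1\leqslant k\leqslant t\omega\cdot\beta}\ \prod_{\pm}\big(1-(-qw^{\pm1/2})^ky^\beta\big)^{\frac k2\sn_\beta(L)\pm n_{0,\beta}(\gamma)}\Big).
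\]
\end{thm}

This is a compact counterpart of the formula proposed by Cao, Kool and Monavari \cite{CKM} for the local resolved conifold.

\subsection{Method and related work}
In Section \ref{sec:wc} we show that crossing a wall multiplies the generating series by the exponential of an invariant of semistable sheaves. Tensoring with $L$ then converts this invariant into a primary one. In Section \ref{sec:mc} we prove a multiple cover formula for the primary invariants, analogous to the one conjectured for 3-folds in \cite[Conjecture 6.20]{JS}. We reduce it to the calculation of Cao and Toda on $\oO_{\PP^1}(-1,-1)\times E$. In Section \ref{sec:div} we compare $X$ with $D$, in the manner of Park's Lefschetz principle \cite{Park}, and determine the signs.

We depend on the recent preprints \cite{K1,K2,KT}. The results taken from them are stated as Theorems \ref{input1} and \ref{input2}. In particular, the factor $\prod M(y^\beta)^{n_{1,\beta}}$ is due to Karpov and Thimm.

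A general wall-crossing formula for Calabi-Yau 4-folds was conjectured in \cite{GJT} and proved by Bojko, Kuhn, Liu and Thimm \cite{BKLT}, who name curve counting conjectures among its future applications. We prove the case we need directly. Our auxiliary stability condition is that of Mochizuki \cite{Moc} and Nakajima-Yoshioka \cite{NY}, with Grassmannians in place of full flags. The construction of virtual classes on the auxiliary spaces is taken from \cite{KLT,BKLT}, and is reviewed in Appendix \ref{app}.

\section{Definitions and orientations}

All homology and Chow groups have rational coefficients, unless indicated. The classes of \cite{BJ} and \cite{OT1} agree by \cite{OT2}. We often denote a complex on a moduli space by its fiber, and we put $K^*=K^\vee[-2]$.

\subsection{$Z_t$-stable pairs}
For a sheaf $F$ of dimension at most one, put $\chi_t(F)=\chi(F)-t\,\omega\cdot[F]$. Its slope is $\chi(F)/(\omega\cdot[F])$.

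\begin{defi}[\cite{LP,CT1}]
A pair $(F,s)$ with $s\in H^0(F)$ is \emph{$Z_t$-semistable} if $\chi_t(S)\leqslant0$ for every subsheaf $S\subset F$, and $\chi_t(Q)\geqslant0$ for every quotient $F\to Q$ that kills $s$. It is \emph{$Z_t$-stable} if these inequalities are strict for $S,Q\neq0$.
\end{defi}

For $\alpha=(n,\beta)$, the stack $\fP^t_\alpha$ of $Z_t$-semistable pairs has a projective good moduli space \cite{LP}, \cite[Section 2.2]{CT2}. When $n=t\omega\cdot\beta$ the zero section is allowed, and this is Simpson's moduli space of semistable sheaves. For $\alpha=0$ the stack is a point. We write $P_n(X,\beta)$ for $P^t_n(X,\beta)$ with $t\gg0$.

The derived stack $\fM$ of sheaves of dimension at most one is $(-2)$-shifted symplectic \cite{PTVV}, with tangent complex $\TT_\fM=\RHom(F,F)[1]$. For $I=(\oO_X\to F)$, put $\TT_\fP=\RHom(I,I)_0[1]$. There are triangles
\begin{equation}\label{tri}
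\RG(F)\to\RHom(I,F)\to\TT_\fM,\qquad \RHom(I,F)\to\TT_\fP\to\RG(F)^*,
\end{equation}
compatible with Serre duality \cite{CMT}, \cite[Section 4]{Park}. Deformations of pairs are governed by $\RHom(I,F)$, and $\RG(F)^*$ lies in degrees $1,2$. So $\fP^t_\alpha$ is \'etale over the stack of complexes with trivialized determinant. It inherits a $(-2)$-shifted symplectic enhancement with tangent complex $\TT_\fP$.

\subsection{Orientations}\label{sec:or}
Let $\TT\cong\TT^*$ be a symmetric complex. A Lagrangian $K\to\TT$ determines an orientation $o[K]$. We normalize it so that, when $K$ is dual to a compatible perfect obstruction theory, the Oh-Thomas class equals the Behrend-Fantechi class (see \cite[Section 8]{OT1}, \cite[Section 1]{Park}). More generally, an isotropic $K\to\TT$ and an orientation $o'$ of the reduction determine an orientation $o'\cdot o[K]$ of $\TT$. This is additive in $K$, and exchanging $K$ with $K^*$ multiplies it by $(-1)^{\rk K}$.

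By \eqref{tri}, an orientation $o$ of $\fM$ induces the orientation $o\cdot o[\RG(F)]$ on all stacks of pairs.

\begin{thm}\label{input1}\emph{(\cite[Theorems 1.1, 1.3]{K1}, \cite[Sections 1.1.5, 1.3.4]{KT})}
On complex 4-folds with a holomorphic volume form, not necessarily compact, there is an orientation $o_F$ at each perfect complex $F$ with compact support of dimension at most one, with the following properties.
\begin{enumerate}
\item[(i)] It is continuous in families of complexes and of 4-folds. It is determined on a small neighborhood of the support, as a product over the components of that neighborhood.
\item[(ii)] Let $X$ be projective, and put $P_{0,\beta}=\deg[P_0(X,\beta)]^{\vir}$ for the induced orientation. Then
\[
\sum_{\beta\geqslant0}P_{0,\beta}y^\beta=\prod_{\beta>0}M(y^\beta)^{n_{1,\beta}},\qquad
\int_{[P_1(X,\beta)]^{\vir}}\tau(\gamma)=\sum_{0<\beta'\leqslant\beta}n_{0,\beta'}(\gamma)P_{0,\beta-\beta'}.
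\]
\end{enumerate}
\end{thm}

The construction in \cite{K1} builds on \cite{JU}. Property (i) is preserved if $o_F$ is multiplied by $(-1)^{\chi(F)}$, which is also the effect of changing the convention for passing from sheaves to pairs. We fix this sign by (ii).

If $F$ lives on a smooth divisor $D\subset X$, then $\RHom_D(F,F)[1]\to\TT_\fM$ is Lagrangian. Denote the resulting orientation by $o^D_F$.

\begin{lem}\label{or}
Let $X$ be projective.
\begin{enumerate}
\item[(i)] We have $o_{F\oplus F'}=o_F\cdot o_{F'}\cdot o[\RHom(F',F)[1]]$.
\item[(ii)] If $F$ lives on a smooth divisor $D$, then $o_F=(-1)^{\chi(F)+D\cdot[F]}\,o^D_F$.
\item[(iii)] Tensoring with a line bundle $L$ takes $o_F$ to $(-1)^{L\cdot[F]}o_{F\otimes L}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a smooth projective variety $Y$ of dimension at least three, let $\Gamma(Y)$ be the set of deformation classes of perfect complexes with support of dimension at most one. A cone deforms to a direct sum, so $\Gamma(Y)$ is a group under $\oplus$, and it is a quotient of the Grothendieck group of such complexes. Flat families over $\PP^1$ show that, modulo the class of a point, it is a quotient of $\mathrm{CH}_1(Y)$. So $\Gamma(Y)$ is generated by a point and the structure sheaves of any set of curves generating $\mathrm{CH}_1(Y)$. By the moving lemma we may take the curves that avoid a given closed set of dimension one. By \cite{Hir} we may instead take the smooth curves.

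(i) The sign relating the two sides is deformation invariant. Deform $F$ to a complex disjoint from $F'$, and apply Theorem \ref{input1}(i). The same argument applies to complexes on a smooth projective divisor in a non-compact 4-fold.

(ii) The orientation $o^D$ also satisfies (i), because $\chi_D(F,F')=0$. Hence we may take $D$ connected, and $\delta=o/o^D$ is a character of $\Gamma(D)$. By locality, its value on a point is a universal sign $\sigma$.

Let $C\subset X$ be a smooth connected curve of genus $g$. The Lagrangian
\[
\RG\big(\tau^{\leqslant1}\mathbf{R}\mathcal{H}om(\oO_C,\oO_C)\big)[1]
\]
has pieces $\RG(\oO_C)[1]$ and $\RG(N_{C/X})$, and defines an orientation $o^C$ at $\oO_C$. We can deform $X$ to the normal bundle of $C$. Moreover, curves of genus $g$ with a rank three bundle of determinant $K_C$ form a connected stack. So $\sigma_g=o/o^C$ depends only on $g$. If $C\subset D$, then $o^D$ is obtained from $o^C$ by exchanging $\RG(\oO_C(D))$ with its Serre dual. Therefore
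\[
\delta(\oO_C)=\sigma_g(-1)^{1-g+D\cdot C}.
\]

Apply this to $\PP^3$ inside the total space of $K_{\PP^3}$. There $\delta(F)=\sigma^{\chi(F)}\kappa^{\deg F}$ for a sign $\kappa$. Comparing a line with a conic gives $\kappa=1$. A space curve of genus $g$ then gives $\sigma_g=(-\sigma)^{1-g}$. So for every $D$ the formula $\delta(F)=\sigma^{\chi(F)}(-1)^{D\cdot[F]}$ holds on points and smooth curves, and hence on all of $\Gamma(D)$.

Finally, let $X$ be the product of a general quintic 3-fold and an elliptic curve $E$, and let $\beta$ be the class of a line. Then $P_1(X,\beta)$ consists of $2875$ copies of $E$, and its virtual class is $\sigma_0$ times the fundamental class. Theorem \ref{input1}(ii) forces $\sigma_0=1$, so $\sigma=-1$.

(iii) By (i) the sign is a character of $\Gamma(X)$, so it suffices to consider points and smooth curves. Each lies on a smooth divisor $D$. Tensoring with $L$ preserves $o^D$, and the claim follows from (ii).
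\end{proof}

The sign in (ii) agrees with the one used for local 4-folds in \cite{CKM2}.

\subsection{Tautological insertions}
For $\gamma\in H^{\mathrm{even}}(X)$, let $\theta_\gamma\in H^2(\fM)$ be the degree two part of $\pi_{\fM*}(\ch(\FF)\gamma\td(X))$. Then $\theta_\gamma=\tau(\gamma)$ for $\gamma\in H^4(X)$, and $\theta_\gamma=0$ for $\gamma\in H^{\geqslant6}(X)$. Put
\[
\xi_L=\theta_{\ch(L)-1}=c_1(\RG(F\otimes L))-c_1(\RG(F)).
\]

To treat cohomology and $K$-theory together, let $\varphi(x)$ be either $x$ or $e^{x/2}-e^{-x/2}$, and let $m$ be a parameter with $\varphi(m)$ invertible. Define multiplicative characteristic classes in terms of Chern roots by
\[
\varphi_m(V)=\prod_i\varphi(x_i+m),\qquad \mathsf{a}(V)=\prod_i\big(x_i/\varphi(x_i)\big)^{1/2}.
\]
We study
\[
\Phi=\mathsf{a}(\TT_\fP)\,\varphi_m(L^{[n]})\exp(\theta_\gamma),\qquad
\mathsf{Z}^t=\sum_{n,\beta}q^ny^\beta\int_{[P^t_n(X,\beta)]^{\vir}}\Phi .
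\]
Suppose $L\cdot\beta=0$. For $\varphi(x)=x$, $m=1$ and $\gamma=0$, the integral is $P^t_{n,\beta}(L)$. For the other choice of $\varphi$, with $w=e^m$ and $\gamma\in H^4(X)$, it is $K^t_{n,\beta}(L,\gamma)$ by \cite[Theorem 6.1]{OT1}.

\section{Wall-crossing for $Z_t$-stable pairs}\label{sec:wc}

Fix an $L$-null class $\beta_0$. In this section all series are taken modulo the monomials $y^\beta$ with $\beta\not\leqslant\beta_0$.

\subsection{Framed moduli spaces}
Fix rational numbers $\mu>0$ and $c$. We consider the finitely many classes $\alpha=(n,\beta)$ with $0\leqslant\beta\leqslant\beta_0$ and $n-\mu\omega\cdot\beta\in\{0,c\}$, and write $\fP_\alpha=\fP^\mu_\alpha$. Choose a line bundle $A$ such that $F\otimes A$ is globally generated and has no $H^1$ for all pairs $(F,s)$ in these stacks. This covers all semistable sheaves of slope $\mu$ and class at most $\beta_0$. Then $V=V(F)=H^0(F\otimes A)$ is a vector bundle, whose rank $\nu(\alpha)$ is additive in $\alpha$.

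Let $(F,s)\in\fP_\alpha$. A \emph{$\mu$-subsheaf} is a non-zero subsheaf of slope $\mu$. A \emph{$\mu$-quotient} is a non-zero quotient of slope $\mu$ that kills $s$. Both are semistable sheaves. Dividing by a $\mu$-subsheaf, or passing to the kernel of a $\mu$-quotient, gives another $Z_\mu$-semistable pair.

\begin{defi}
Let $U$ be $0$ or $\CC$. Let $G_\ell(\alpha,U)$ be the stack of pairs $(F,s)\in\fP_\alpha$ with an $\ell$-dimensional subspace $W\subset V(F)\oplus U$ such that
\begin{enumerate}
\item[(a)] $W\cap V(S)=0$ for every $\mu$-subsheaf $S$;
\item[(b)] the map $W\to V(Q)$ is non-zero for every $\mu$-quotient $Q$.
\end{enumerate}
Put $G_\ell(\alpha)=G_\ell(\alpha,0)$.
\end{defi}

Write $\mu\pm$ for irrational numbers slightly above and below $\mu$. The definition gives
\begin{equation}\label{ends}
G_0(\alpha)=P_n^{\mu+}(X,\beta),\qquad G_{\nu(\alpha)}(\alpha)=P_n^{\mu-}(X,\beta).
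\end{equation}

\begin{lem}
$G_\ell(\alpha,U)$ is a projective scheme, open in a Grassmann bundle over $\fP_\alpha$.
\end{lem}

\begin{proof}
Assume $\nu=\nu(\alpha)>0$, and let $R$ be the frame bundle of $V$. It has trivial stabilizers and is affine over $\fP_\alpha$. Hence it is affine over the good moduli space of $\fP_\alpha$, which is $R/\!\!/\mathrm{GL}_\nu$. Form the GIT quotient of $R\times\mathrm{Gr}(\ell,\CC^\nu\oplus U)$ with the linearization $(\det W)^{-1}\otimes(\det V)^\varepsilon$, for a rational $0<\varepsilon<1/\nu$. It is projective over $R/\!\!/\mathrm{GL}_\nu$.

By the relative Hilbert-Mumford criterion \cite{GHH}, stability is tested on one-parameter subgroups that have a limit in $R$. These correspond to decreasing filtrations $F^i$ with $s\in H^0(F^0)$ whose graded pair is semistable. Equivalently, $F^i$ is zero or a $\mu$-subsheaf for $i>0$, and $F/F^i$ is zero or a $\mu$-quotient for $i\leqslant0$. The weight is
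\[
\sum_{i>0}\Big(\varepsilon\dim V(F^i)-\dim\big(W\cap V(F^i)\big)\Big)
+\sum_{i\leqslant0}\Big(\rk\big(W\to V(F/F^i)\big)-\varepsilon\dim V(F/F^i)\Big).
\]
If (a) and (b) hold, every non-trivial term is positive. If one of them fails, a two-step filtration has negative weight. So stability and semistability both amount to (a) and (b).

It remains to show that stabilizers are trivial. Suppose $1+u$ is an automorphism of $(F,s,W)$ with $u\neq0$. The image of $u$ is a subsheaf, and also a quotient killing $s$, so it has slope $\mu$. By (a) we have $u(W)\subset W\cap V(\mathrm{im}\,u)=0$. This contradicts (b).
\end{proof}

For $\alpha$ of slope $\mu$, let $J_\alpha$ parametrize semistable sheaves $S$ of class $\alpha$ with a vector $v\in V(S)$ whose image in $V(Q)$ is non-zero for every non-zero quotient $Q$ of slope $\mu$. Let $T=\CC^*$ act on $G_\ell(\alpha,\CC)$ through $U=\CC$.

\begin{lem}\label{fixed}
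For $1\leqslant\ell\leqslant\nu(\alpha)$, we have
\[
G_\ell(\alpha,\CC)^T=G_\ell(\alpha)\ \sqcup\ G_{\ell-1}(\alpha)\ \sqcup\coprod_{\substack{\alpha'+\alpha''=\alpha\\ \alpha''\text{ of slope }\mu}}G_{\ell-1}(\alpha')\times J_{\alpha''}.
\]
On the first part $W\subset V$, and on the second $W\supset U$. On the third, $F=F'\oplus S$ and $W=W_0\oplus\CC(v,1)$, where $F',W_0$ have weight $0$ and $S,U$ have weight $1$.
\end{lem}

\begin{proof}
A fixed point, or a family of fixed points, consists of a grading $F=\bigoplus F_i$ with $s\in H^0(F_0)$ for which $W=\bigoplus W_i$ is graded. Here $U$ has weight $1$. For $i\neq0$, a non-zero $F_i$ is both a $\mu$-subsheaf and a $\mu$-quotient. So (a) and (b) force $F_i=0$ for $i\neq0,1$. The case $F_1=0$ gives the first two parts.

Suppose $S=F_1\neq0$, and put $F'=F_0$. Conditions (a) and (b) imply that $W_1=\CC(v,1)$ with $(S,v)\in J_{\alpha''}$, and that $(F',s,W_0)\in G_{\ell-1}(\alpha')$.

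Conversely, start from such data. If $S'\subset F$ is a $\mu$-subsheaf, then $S'\cap F'$ is zero or a $\mu$-subsheaf of $F'$. So $W\cap V(S')=W_0\cap V(S'\cap F')=0$, which is (a). Suppose a $\mu$-quotient $Q$ kills $W$. The image of $F'$ in $Q$ is zero or a $\mu$-quotient of $F'$. It kills $W_0$, so it is zero. Then $S\to Q$ is surjective and kills $v$, a contradiction. This gives (b).
\end{proof}

Taking $\alpha'=0$ and $\ell=1$ shows that $J_\alpha$ is projective. The schemes $G_\ell(\alpha,U)$ and $J_\alpha$ are smooth over $\fP_\alpha$ and $\fM$ respectively, so Appendix \ref{app} gives them virtual classes. That of $J_\alpha$ has dimension $\nu(\alpha)$. Hence $e(V/v)\cap[J_\alpha]^{\vir}$ is a 1-cycle, and for $\eta\in H^2(\fM)$ we define
\[
\langle\eta\rangle_\alpha=\frac1{\nu(\alpha)}\int_{[J_\alpha]^{\vir}}e(V/v)\,\eta .
\]
This is modeled on the definition of semistable invariants in \cite{JS,GJT}.

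\subsection{The wall-crossing formula}

\begin{thm}\label{wc}
Suppose that $\int_X\ch(S)\gamma\td(X)=0$ for all sheaves $S$ of slope $\mu$ and class at most $\beta_0$. Then $\langle\theta_\gamma\rangle_\alpha$ and $\langle\xi_L\rangle_\alpha$ do not depend on $A$, and
\[
\mathsf{Z}^{\mu+}=\mathsf{Z}^{\mu-}\exp\Big(\sum_{\alpha=(n,\beta)\text{ of slope }\mu}j_\alpha\,q^ny^\beta\Big),\qquad
j_\alpha=\varphi'(nm)\langle\xi_L\rangle_\alpha+\varphi(nm)\langle\theta_\gamma\rangle_\alpha .
\]
\end{thm}

\begin{proof}
Put
\[
I_\ell(\alpha)=\int_{[G_\ell(\alpha)]^{\vir}}\Phi\cdot e(\Hom(W,V/W)).
\]
We claim that for $1\leqslant\ell\leqslant\nu=\nu(\alpha)$,
\begin{equation}\label{rec}
\ell\,I_\ell(\alpha)-(\nu-\ell+1)I_{\ell-1}(\alpha)+\sum_{\alpha'+\alpha''=\alpha}\nu(\alpha'')\,j_{\alpha''}\,I_{\ell-1}(\alpha')=0,
\end{equation}
where $\alpha''$ runs over classes of slope $\mu$.

Let $\mathcal{T}=\Hom(W,(V\oplus U)/W)$ be the relative tangent bundle of $G_\ell(\alpha,\CC)\to\fP_\alpha$, and let $z$ be the equivariant parameter. The equivariant integral of $\Phi\cdot c_{\rk\mathcal{T}-1}(\mathcal{T})$ is a power series in $z$. So the residues at $z=0$ of the contributions in Proposition \ref{pack}(ii) add up to zero.

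On the first two parts in Lemma \ref{fixed}, the pair has weight zero. The moving part of $\mathcal{T}$ has rank $\ell$ and weight $1$ on the first, and rank $\nu-\ell+1$ and weight $-1$ on the second. In both cases
\[
\frac{c_{\rk\mathcal{T}-1}(\mathcal{T})}{e(\mathcal{T}^{\mathrm{mov}})}
=c_{\rk\mathcal{T}^{\mathrm{fix}}-1}(\mathcal{T}^{\mathrm{fix}})\pm\frac{\rk\mathcal{T}^{\mathrm{mov}}}{z}\,e(\mathcal{T}^{\mathrm{fix}})+O(z^{-2}).
\]
This gives the first two terms of \eqref{rec}.

Now consider $G_{\ell-1}(\alpha')\times J_{\alpha''}$. Write $I'=(\oO_X\to F')$ and $n''=\chi(S)\geqslant1$. The weight zero part of $\TT_\fP$ is the tangent complex of $\fP_{\alpha'}\times\fM$.\footnote{On derived stacks, the map to $\Grad(\fP_\alpha)$ is $(I',S)\mapsto(I'\oplus S[-1])\otimes\det S$, and $\det S$ is trivial on the truncation. The Serre pairings agree up to a product of two traces of $S$. Over an affine base this product vanishes, as the trace of $S$ takes values in $H^{\geqslant3}(\oO_X)$. Appendix \ref{app} only uses affine bases.} The positive part is $\RHom(I',S)$, of weight one, with $K$-class $\RG(S)-\RHom(F',S)$. By Lemma \ref{or}(i), the fixed locus receives the product orientation. Moreover $\mathcal{T}^{\mathrm{fix}}=\Hom(W_0,V(F')/W_0)\oplus V(S)$ has the nowhere vanishing section $v$. Hence
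\[
c_{\rk\mathcal{T}-1}(\mathcal{T})=e(\Hom(W_0,V(F')/W_0))\;e(V(S)/v)\;e(\mathcal{T}^{\mathrm{mov}}).
\]

The factor $e(V(S)/v)$ cuts $[J_{\alpha''}]^{\vir}$ down to a 1-cycle. We may therefore discard all classes pulled back from $H^{>2}(J_{\alpha''})$, and in particular replace $\mathsf{a}(\TT_\fM)$ by $1$. By hypothesis, $\theta_\gamma$ restricts to $\theta_\gamma(F')+\theta_\gamma(S)$, with no term in $z$. The contribution is thus the integral of
\[
\Phi(I')\,e(\Hom(W_0,V(F')/W_0))\cdot e(V(S)/v)\,e^{\theta_\gamma(S)}\cdot\Psi(z),
\]
where
\[
\Psi(z)=\frac{\varphi_{z+m}(\RG(S\otimes L))\;\varphi_z(\RHom(F',S))}{\varphi_z(\RG(S))}.
\]
As $\beta_0$ is $L$-null, $\RG(S\otimes L)$ has rank $n''$. The first factor of the numerator is therefore
\[
\varphi(z+m)^{n''}+c_1(\RG(S\otimes L))\,\varphi'(z+m)\,\varphi(z+m)^{n''-1},
\]
which has no pole. The Chern characters of the families $F'$ and $S$ begin with $\ch_3$. So $\RHom(F',S)$ has rank zero and $c_1=0$, by Grothendieck-Riemann-Roch.

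If $\varphi(x)=x$, then $\Psi$ is rational in $z$, its only pole is $z=0$, and at infinity
\[
\Psi=1+(n''m+\xi_L)z^{-1}+O(z^{-2}).
\]
In the other case, $\Psi$ is rational in $e^z$ and its only pole is $e^z=1$. Its limits at $e^z=\infty$ and $e^z=0$ are $e^{\pm(n''m+\xi_L)/2}$. In both cases the residue theorem gives
\[
\operatorname*{Res}_{z=0}\Psi(z)\,dz=\varphi(n''m+\xi_L).
\]
The degree two part of $\varphi(n''m+\xi_L)e^{\theta_\gamma}$ is $\varphi'(n''m)\xi_L+\varphi(n''m)\theta_\gamma$. This proves \eqref{rec}.

To solve the recursion, sum over the classes with $n-\mu\omega\cdot\beta=c$:
\[
\mathcal{I}(u)=\sum_\alpha\sum_{\ell=0}^{\nu(\alpha)}I_\ell(\alpha)\,u^\ell(1-u)^{\nu(\alpha)-\ell}q^ny^\beta .
\]
Then \eqref{rec} says
\[
\frac{d\mathcal{I}}{du}=\mathcal{I}(u)\cdot\frac{d}{du}\sum_{\alpha\text{ of slope }\mu}(1-u)^{\nu(\alpha)}j_\alpha\,q^ny^\beta .
\]
Hence $\mathcal{I}(0)=\mathcal{I}(1)\exp(\sum j_\alpha q^ny^\beta)$. By \eqref{ends}, this is the required identity for the terms with $n-\mu\omega\cdot\beta=c$.

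Finally, take $c=0$, $L=\oO_X$, $\varphi(x)=x$ and $m=1$. Then $\mathcal{I}(1)=1$, so $\sum n\langle\theta_\gamma\rangle_\alpha q^ny^\beta=\log\mathcal{I}(0)$, which does not involve $A$. The class $\xi_L$ is the special case $\gamma=\ch(L)-1$. The numbers $j_\alpha$ are therefore the same for all $c$.
\end{proof}

\begin{cor}\label{exp}
For $\gamma\in H^4(X)$ and irrational $t>0$,
\[
\mathsf{Z}^t=\Big(\sum_\beta P_{0,\beta}y^\beta\Big)\exp\Big(\sum_{0<n<t\omega\cdot\beta}j_{n,\beta}\,q^ny^\beta\Big).
\]
\end{cor}

\begin{proof}
The hypothesis of Theorem \ref{wc} holds for every $\mu$, and only finitely many walls lie in $(0,t)$. For small $t'>0$, the spaces $P^{t'}_n(X,\beta)$ are empty if $n>0$ and have negative virtual dimension if $n<0$. So $\mathsf{Z}^{t'}$ does not involve $q$. Each wall contributes a factor $1+O(q)$. Hence $\mathsf{Z}^{t'}$ is the coefficient of $q^0$ in every chamber, including the PT chamber.
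\end{proof}

\subsection{Reduction to primary insertions}
The next identity is what allows us to dispense with a fibration.

\begin{prop}\label{twist}
If $\beta$ is $L$-null and $n\geqslant1$, then
\[
\langle\xi_L\rangle_{n,\beta}=\frac{n}{\omega\cdot\beta}\,\langle\tau(\omega\cdot c_1(L))\rangle_{n,\beta}.
\]
\end{prop}

\begin{proof}
Take $\beta_0=\beta$, $\alpha=(n,\beta)$, $\mu=n/(\omega\cdot\beta)$ and $\gamma=1-\mu\omega$. Both $\gamma$ and $\gamma\ch(L)$ satisfy the hypothesis of Theorem \ref{wc}. Since $\beta$ is $L$-null, the map $S\mapsto S\otimes L$ preserves the slopes of all subsheaves. It therefore identifies the space $J_\alpha$ formed with $A\otimes L$ and the space $J_\alpha$ formed with $A$. It respects virtual classes by Lemma \ref{or}(iii), and it pulls $\theta_\gamma$ back to $\theta_{\gamma\ch(L)}$. The invariants do not depend on $A$, so
\[
0=\langle\theta_{(1-\mu\omega)(\ch(L)-1)}\rangle_\alpha=\langle\xi_L\rangle_\alpha-\mu\langle\tau(\omega\cdot c_1(L))\rangle_\alpha.\qedhere
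\]
\end{proof}

\section{A multiple cover formula}\label{sec:mc}

\subsection{Sheaves on $\oO_{\PP^1}(-1,-1)\times E$}
Let $Y$ be a general quintic 3-fold and $C\subset Y$ a line. A neighborhood of $C$ is isomorphic to a neighborhood of the zero section in $\oO_{\PP^1}(-1,-1)$, and contains no other compact curve. Put $X_0=Y\times E$. Take a polarization $\omega_0$ of degree one on $C$, and let $L_0$ be the pullback of a degree one line bundle on $E$. Put $\gamma_0=\omega_0\cdot c_1(L_0)$.

Among sheaves whose class is a multiple of $[C]$, being supported on $C\times E$ is an open and closed condition. It is preserved by subsheaves, quotients and extensions. So Section \ref{sec:wc} applies unchanged to these sheaves alone. Denote their invariants in class $(n,d[C])$ by $\langle-\rangle^{\mathrm{loc}}_{n,d}$.

\begin{lem}\label{local}
For $n,d\geqslant1$, the invariant $\langle\tau(\gamma_0)\rangle^{\mathrm{loc}}_{n,d}$ equals $(-1)^{n-1}/d$ if $d\mid n$, and is zero otherwise.
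\end{lem}

\begin{proof}
We use \cite[Lemma 4.1 and its proof, Theorem 4.3]{CT2}. They show that semistable sheaves exist only if $n=kd$, and then form a smooth stack isomorphic to the stack of length $d$ sheaves on $E$. They also show that the JS moduli space $P^{\mathrm{JS}}_{kd,d}$ is smooth of dimension $kd$, with
\[
\sum_{d\geqslant0}y^d\int_{P^{\mathrm{JS}}_{kd,d}}e(L_0^{[kd]})=(1+y)^k .
\]

The stack of sheaves is connected, so we may compute its orientation at $F=\oO_C(k-1)^{\oplus d}$ on a fiber $Y$. With $\mathfrak g=\mathfrak{gl}_d$, we have $\RHom_Y(F,F)[1]=\mathfrak g[1]\oplus\mathfrak g^\vee[-2]$. The tangent complex of the smooth stack is $\mathfrak g[1]\oplus\mathfrak g$. The two orientations differ by $(-1)^{d^2}$. By Lemma \ref{or}(ii), the virtual class of $P^{\mathrm{JS}}_{kd,d}$ is therefore $(-1)^{n+d}$ times its fundamental class.

Theorem \ref{wc} at slope $k$ now gives
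\[
\exp\Big(\sum_{d\geqslant1}\langle\xi_{L_0}\rangle^{\mathrm{loc}}_{kd,d}\,y^d\Big)=(1-(-1)^ky)^k .
\]
So $\langle\xi_{L_0}\rangle^{\mathrm{loc}}_{kd,d}=(-1)^{n-1}k/d$, and Proposition \ref{twist} finishes the proof.
\end{proof}

\subsection{Universal curve counting}
We recall the framework of \cite{Pardon,KT}. Let $\mathcal{X}\to\Delta$ be a family of complex 4-folds with volume forms, not necessarily compact, over a finite simplicial complex. Let $\zZ(\mathcal{X}/\Delta)$ be the space of compact effective 1-cycles in its fibers. A \emph{theory} is a system of classes in $H^{\mathrm{BM}}_*(\zZ(\mathcal{X}/\Delta)/\Delta)$, compatible with base change and with restriction to open subfamilies. Theories pair with the group
\[
H^*_c(\zZ/\CY)=\varinjlim_{\mathcal{X}/\Delta}H^*_c(\zZ(\mathcal{X}/\Delta)/\Delta).
\]
For example, a projective $X$, a class $\beta$ and the insertion $\tau(\gamma)$ define an element $(X,\beta,\gamma)$ of degree two.

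Addition of cycles makes the theories into a ring. A theory is \emph{multiplicative} if it is $1$ on the empty cycle and takes disjoint unions of 4-folds to products. Such a theory has a logarithm in this ring. Let $\zZ_{\mathrm{con}}\subset\zZ$ be the closed locus of connected cycles.

\begin{thm}\label{input2}\emph{(\cite{K2}, \cite[Sections 1.3 and 8]{KT})}
\begin{enumerate}
\item[(i)] The relative PT spaces $P_n(\mathcal{X}/\Delta)$ have virtual classes, compatible with base change, open subfamilies and disjoint unions. For a projective $X$ they are the classes in Theorem \ref{input1}. They push forward to theories along the support map $\rho\colon P_n(\mathcal{X}/\Delta)\to\zZ(\mathcal{X}/\Delta)$.
\item[(ii)] The logarithm of a multiplicative theory vanishes on the kernel of
\[
\mathrm{res}\colon H^2_c(\zZ/\CY)\to H^2_c(\zZ_{\mathrm{con}}/\CY).
\]
\item[(iii)] The group $H^2_c(\zZ_{\mathrm{con}}/\CY)$ is spanned by classes $p_d$ with $d\geqslant1$. Here $p_d$ is the Poincar\'e dual of a point in the one dimensional family of cycles $dC'$, where $C'$ is a smooth rational curve with normal bundle $\oO_{\PP^1}(-1,-1,0)$.
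\end{enumerate}
\end{thm}

\begin{thm}\label{mc}
For all $n\geqslant1$, $\beta>0$ and $\gamma\in H^4(X)$,
\[
\langle\tau(\gamma)\rangle_{n,\beta}=(-1)^{n-1}\sum_{r\mid n}\ \sum_{r\beta'=\beta}\frac{n_{0,\beta'}(\gamma)}{r}.
\]
\end{thm}

\begin{proof}
The perfect complex $\oO^{[n]}=\mathbf{R}\pi_{P*}\FF$ exists on every $P_n(\mathcal{X}/\Delta)$. It commutes with base change and with restriction to open subfamilies, and it is additive under disjoint unions. By Theorem \ref{input2}(i), its total Chern class gives a multiplicative theory
\[
\Theta=\sum_nq^n\rho_*\big(c(\oO^{[n]})\cap[P_n]^{\vir}\big).
\]
Let $\Lambda_n$ be the coefficient of $q^n$ in $\log\Theta$, regarded as a functional on $H^2_c(\zZ/\CY)$.

On a projective $X$, the class $\tau(\gamma)$ is additive under addition of cycles. So pairing with $\sum_\beta y^\beta\exp\tau(\gamma)$ is a ring homomorphism. It sends $\Theta$ to the series $\mathsf{Z}^t$ in the PT chamber, for $L=\oO_X$, $\varphi(x)=x$ and $m=1$. Every effective class is $\oO_X$-null, so Corollary \ref{exp} applies. Taking logarithms and the part linear in $\gamma$, we get
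\begin{equation}\label{Lam}
\Lambda_n(X,\beta,\gamma)=n\,\langle\tau(\gamma)\rangle_{n,\beta}.
\end{equation}
Comparing the coefficient of $q$ in Corollary \ref{exp} with Theorem \ref{input1}(ii) also gives
\begin{equation}\label{one}
\langle\tau(\gamma)\rangle_{1,\beta}=n_{0,\beta}(\gamma).
\end{equation}

Multiplication of cycles by $r$ is a proper map, compatible with base change and open restriction. Pullback along it defines an operator $\psi_r$ on $H^2_c(\zZ/\CY)$. A cycle is connected if and only if its $r$-th multiple is, so $\psi_r$ preserves $\ker(\mathrm{res})$. We claim that
\begin{equation}\label{univ}
\Lambda_n=(-1)^{n-1}\sum_{r\mid n}\frac n{r^2}\,\Lambda_1\circ\psi_r .
\end{equation}
Both sides vanish on $\ker(\mathrm{res})$ by Theorem \ref{input2}(ii). So it suffices to compare them on elements whose restrictions span $H^2_c(\zZ_{\mathrm{con}}/\CY)$.

The cycles of class $d[C]$ supported on $C\times E$ form a connected component $\mathrm{Sym}^dE$ of $\zZ(X_0)$. Let $x_d$ be the class $\tau(\gamma_0)$ on this component. The connected cycles form the small diagonal $E$, on which $x_d$ has degree $d$. Thus $\mathrm{res}(x_d)=d\,p_d$, and these classes span by Theorem \ref{input2}(iii).

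The proof of \eqref{Lam} applies to $x_d$. By Lemma \ref{local}, $\Lambda_n(x_d)$ is $(-1)^{n-1}n/d$ if $d\mid n$, and zero otherwise. Also $\psi_rx_d$ is $r\,x_{d/r}$ if $r\mid d$, and zero otherwise. Hence $\Lambda_1(\psi_rx_d)=d\,\delta_{r,d}$. The two sides of \eqref{univ} therefore agree on every $x_d$, which proves the claim.

Now evaluate \eqref{univ} on $(X,\beta,\gamma)$. Since $\psi_r(X,\beta,\gamma)=r\sum_{r\beta'=\beta}(X,\beta',\gamma)$, the theorem follows from \eqref{Lam} and \eqref{one}.
\end{proof}

\subsection{The product formula}

\begin{thm}\label{master}
Let $\gamma\in H^4(X)$ and let $t>0$ be irrational. In every $L$-null class, the series $\mathsf{Z}^t$ agrees with
\[
\prod_{\beta>0}M(y^\beta)^{n_{1,\beta}}\cdot
\exp\Big(-\sum_{\substack{\beta>0,\ r\geqslant1\\ 1\leqslant k\leqslant t\omega\cdot\beta}}\frac{((-q)^ky^\beta)^r}{r}\big(k\,\sn_\beta(L)\,\varphi'(rkm)+n_{0,\beta}(\gamma)\,\varphi(rkm)\big)\Big).
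\]
In particular, Theorems \ref{A} and \ref{C} hold.
\end{thm}

\begin{proof}
For an $L$-null class $\beta$, Proposition \ref{twist} and Theorem \ref{mc} give
\[
j_{n,\beta}=(-1)^{n-1}\sum_{(n,\beta)=r(k,\beta')}\frac1r\big(k\,\sn_{\beta'}(L)\,\varphi'(nm)+n_{0,\beta'}(\gamma)\,\varphi(nm)\big).
\]
Substitute this into Corollary \ref{exp} and use Theorem \ref{input1}(ii). This is the stated formula.

For Theorem \ref{A}, take $\varphi(x)=x$ and $\gamma=0$, and sum over $r$. For Theorem \ref{C}, sum over $r$ using $\varphi(rkm)=w^{rk/2}-w^{-rk/2}$ and $\varphi'(rkm)=\frac12(w^{rk/2}+w^{-rk/2})$.
\end{proof}

\begin{rmk}\label{sharp}
The formula fails if the sum and the product are both taken over all classes with $L\cdot\beta=0$. Let $Y$ be a general Weierstrass Calabi-Yau 3-fold over the blow-up of $\PP^2$ at two points. Let $C_1,C_2$ be the exceptional curves in its zero section. They are disjoint, with normal bundle $\oO_{\PP^1}(-1,-1)$. Projecting to the base and intersecting with the zero section shows that $C_1+C_2$ is the only effective cycle in its class $\beta$.

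On $X=Y\times E$, take $L$ of degrees $2,-2,1$ on $C_1,C_2,E$. Then $L\cdot\beta=0$ and $P_2(X,\beta)=E\times E$. We have $c(L^{[2]})=(1+3h_1)(1-h_2)$, where $h_i$ are the point classes of the factors. So the invariant in the PT chamber is $\pm3$, for either orientation. On the other hand, $\beta$ has no connected representative and no proper summand of $L$-degree zero. The coefficient of $q^2y^\beta$ in the product is therefore zero.
\end{rmk}

\section{Genus 0 GV invariants of the divisor}\label{sec:div}

Let $\pi$, $D$, $H$ and $L$ be as in Conjecture \ref{conj}, and let $\beta>0$ be a class with $\pi_*\beta=0$. Let $M_D$ be the moduli space of stable sheaves $F$ on $D$ with $i_*[F]=\beta$ and $\chi(F)=1$. Its virtual class is defined by the truncation $\tau^{[0,1]}(\RHom_D(F,F)[1])$, see \cite[Proposition 2.5]{CT2}. By definition it has degree $\sum_{i_*\beta'=\beta}n_{0,\beta'}(D)$.

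\begin{thm}\label{divisor}
We have $\sn_\beta(L)=\deg[M_D]^{\vir}$. Hence Conjecture \ref{conj} holds for every irrational $t>0$.
\end{thm}

\begin{proof}
By Proposition \ref{twist} and \eqref{one}, $\sn_\beta(L)=\langle\xi_L\rangle_{1,\beta}$. Semistable sheaves with $\chi=1$ are stable, so $J=J_{(1,\beta)}$ parametrizes stable sheaves $F$ with a non-zero vector $v\in V(F)$. We take $A$ positive enough that $H^1(F\otimes L\otimes A)=0$ as well.

\emph{Step 1.} A stable sheaf has connected support, which lies in a fiber of $\pi$. Local functions on $B$ therefore act on the universal sheaf, and they act by scalars because the sheaves are simple. This gives a morphism $b\colon J\to B$ with $\FF\otimes L\cong\FF\otimes\lL$, where $\lL=b^*\oO_B(H)$. Hence $\xi_L=c_1(\lL)$.

The equation $h\in H^0(L)$ of $D$ acts on $\FF$ by a section $\bar h$ of $\lL$. The zero scheme of $\bar h$ is a projective bundle $p\colon J_D\to M_D$ with relative tangent bundle $V/v$. The integral of $e(V/v)$ over a fiber is $\nu(1,\beta)$. So it suffices to prove
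\begin{equation}\label{lef}
c_1(\lL,\bar h)\cap[J]^{\vir}=p^*[M_D]^{\vir}\quad\text{in }A_*(J_D),
\end{equation}
where $c_1(\lL,\bar h)$ is the localized Chern class.

\emph{Step 2.} We may check \eqref{lef} after pullback to an affine bundle $N\to J$ with $N$ affine. Regard $J$ as an open substack of the total space of $V$ over the derived stack $\fM$. As in Appendix \ref{app}, lift $N$ to a derived scheme smooth over $J$, and let $f\colon N\to\fM$ be the resulting map. Put $N_D=N\times_\fM\fM(D)$, where $\fM(D)$ is the derived stack of sheaves on $D$.

On the truncation of $N$ we have $V(F\otimes L)=V\otimes\lL$. Since $N$ is affine, there is a map $\lambda\colon V(F\otimes L)\to\lL$ with $\lambda(v\otimes x)=x$, and both $\lL$ and $\lambda$ extend to the derived scheme. Let $Z\subset N$ be the derived zero locus of $\lambda(hv)$. This section extends $\bar h$. So by Proposition \ref{pack}(i), the left side of \eqref{lef} pulls back to $[Z]^{\vir}$.

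On a sheaf pushed forward from $D$, the action of $h$ has a canonical null-homotopy. This gives a morphism $N_D\to Z$ over $N$, which is an isomorphism on truncations.

Put $K=\RHom_D(F,F)[1]$, so that $K^*=\RHom_D(F,F\otimes L)$. Then $\TT_{N_D/N}=K^*[-1]$ and $\TT_{Z/N}=\lL[-1]$. The first complex governs changes of the null-homotopy of $h$, and the second those of the null-homotopy of $\lambda(hv)$. The induced map is thus the shift of
\begin{equation}\label{lam}
K^*\to\lL,\qquad \phi\mapsto\lambda(\phi(v)).
\end{equation}
At each point $H^0(K^*)=\lL$, and \eqref{lam} is an isomorphism on $H^0$. So at each point, $\TT_{N_D}\to\TT_Z$ is bijective on $H^0$ and injective on $H^1$.

\emph{Step 3.} The top cohomology sheaf of $\TT_{N_D}$ is the line bundle $\Ext^3_D(F,F)=\lL^\vee$, in degree two. So $K_1=\tau^{\leqslant1}\TT_{N_D}$ is perfect of amplitude $[0,1]$ and rank $\rk\TT_f-1$. It is dual to the smooth pullback of the obstruction theory of $M_D$.

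Let $\bS_Z$ be the symmetric complex defining $[Z]^{\vir}$. It has rank $2(\rk\TT_f-1)$. The composite $K_1\to\TT_Z\to\bS_Z$ is compatible with the obstruction theories. It is isotropic because $K\to\TT_\fM$ is. By Step 2, it is bijective on $H^0$ and injective on $H^1$ at each point. Hence it is Lagrangian, and \eqref{lef} holds provided that the orientation of $\bS_Z$ is $o[K_1]$.

We check this at a point. Model $\TT_\fM$ on the graded space $K\oplus K^*$, with $K$ a subcomplex. Then, as a graded space,
\[
\bS_Z=\big(\TT_f\oplus K\oplus\lL^\vee[-1]\big)\oplus\big(\TT_f^*\oplus K^*\oplus\lL[-1]\big).
\]
The first bracket is a Lagrangian subcomplex containing $\TT_{N_D}$. Its differential on $\lL^\vee[-1]$ is dual to \eqref{lam}, so it maps $\lL^\vee$ isomorphically onto $H^2(K)$. The first bracket is therefore quasi-isomorphic to $K_1$.

On the other hand, the orientation of $\bS_Z$ induced by $o^D$ is $o[\TT_f\oplus K\oplus\lL[-1]]$. It differs from $o[K_1]$ by the exchange of one line with its dual, so it equals $-o[K_1]$. Since $\chi(F)=1$ and $D\cdot\beta=0$, Lemma \ref{or}(ii) gives $o=-o^D$. The orientation of $\bS_Z$ is thus $o[K_1]$, and \eqref{lef} follows.

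The last assertion of the theorem now follows from Theorem \ref{A}.
\end{proof}

\appendix
\section{Virtual classes on framed moduli spaces}\label{app}

This construction is that of \cite[Section 2]{BKLT}, which builds on \cite{KLT}. Let $\fX$ be an oriented $(-2)$-shifted symplectic derived Artin stack, whose tangent complex has amplitude $[-1,3]$ and even rank. Chow groups and tangent complexes are taken on classical truncations.

First let $N$ be an affine derived scheme and $f\colon N\to\fX$ a quasi-smooth morphism. The map $f^*\TT_\fX\to\TT_f[1]$ and its dual give a sequence
\[
\TT_f^\vee[-3]\to f^*\TT_\fX\to\TT_f[1].
\]
Since $N$ is affine and $\TT_f$ has amplitude $[0,1]$, we have $\Ext^i(\TT_f^\vee,\TT_f)=0$ for $i\geqslant3$. So the composite has a null-homotopy, unique up to homotopy. The total complex $\bS_N$ is symmetric. We orient it by the orientation of $\fX$ times $o[\TT_f]$. The triangle
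\[
\TT_N\to\bS_N\to\TT_f^*
\]
shows that $\bS_N$ has amplitude $[0,2]$, and that $\TT_N\to\bS_N$ is bijective on $H^0$ and injective on $H^1$ at each point. So $\bS_N^\vee$ is an obstruction theory. The quadratic function on the intrinsic normal cone of $N$ is pulled back from that of $\fX$. The latter vanishes by the Darboux theorem \cite{BBBJ}, as in \cite[Section 4]{OT1}. We let $[N]^{\vir}$ be the Oh-Thomas class of $\bS_N$.

Next let $N$ be a projective scheme with a smooth morphism $f$ to the truncation of $\fX$. By Jouanolou's trick there is an affine bundle $a\colon\widetilde N\to N$ with $\widetilde N$ affine. The morphism $fa$ lifts to a smooth morphism from a derived scheme to $\fX$, uniquely up to isomorphism. Indeed, the obstructions and the choices lie in higher coherent cohomology groups of $\widetilde N$. Since $a^*$ is an isomorphism on Chow groups, we may define $[N]^{\vir}$ by $a^*[N]^{\vir}=[\widetilde N]^{\vir}$.

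For $T=\CC^*$, the stack $\Grad(\fX)=\mathrm{Map}(BT,\fX)$ is again $(-2)$-shifted symplectic. Its tangent complex is the weight zero part of $\TT_\fX$. We orient it so that multiplying by $o[\TT_\fX^{>0}]$ gives the orientation of $\fX$.

\begin{prop}\label{pack}
\begin{enumerate}
\item[(i)] If $g\colon N'\to N$ is a quasi-smooth morphism of affine derived schemes, with $N$ quasi-smooth over $\fX$, then $g^![N]^{\vir}=[N']^{\vir}$. For projective $N$, the class $[N]^{\vir}$ is independent of $\widetilde N$, is compatible with products, and equals the Oh-Thomas class when $f$ is \'etale.
\item[(ii)] Let $T$ act linearly on a projective scheme $N$, and let $f$ be smooth and factor through $[N/T]$. Then each component $Z$ of $N^T$ is smooth over $\Grad(\fX)$, and
\[
\sum_Z\iota_{Z*}\frac{[Z]^{\vir}}{e(\TT_\fX^{>0})\,e(\TT_f^{\mathrm{mov}})}
\]
is the image of a class in the non-localized group $A^T_*(N)$.
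\end{enumerate}
\end{prop}

\begin{proof}
(i) The triangle $\TT_g\to\TT_{fg}\to g^*\TT_f$ gives $\bS_{N'}$ a self-dual filtration with graded pieces $\TT_g$, $g^*\bS_N$ and $\TT_g^*$. Its second step is the cone of $g^*\TT_f^\vee[-3]\to\TT_{N'}$, and the map $\TT_{N'}\to\bS_{N'}$ factors through that step. After dualizing, this is the compatibility diagram required in Park's virtual pullback formula \cite[Theorem 0.1]{Park}, which gives $g^![N]^{\vir}=[N']^{\vir}$.

Two choices of $\widetilde N$ are compared by pulling back to their fiber product over $N$, which is affine. If $f$ is \'etale, Park's formula applies directly to $a$. For a product, take the product of the affine bundles. The symmetric complex is then an orthogonal direct sum, and square root Euler classes are multiplicative.

(ii) Jouanolou's trick can be carried out $T$-equivariantly. So can the rest of the construction, because $T$ is linearly reductive. The equivariant class $[\widetilde N]^{\vir}$ is the pullback of a class in $A^T_*(N)$.

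Taking weight zero parts shows that $Z$ and $\widetilde Z=a^{-1}(Z)^T$ are smooth over $\Grad(\fX)$. It also shows that $\widetilde Z\to Z$ is an affine bundle, and that the fixed part of $\bS_{\widetilde N}|_{\widetilde Z}$ is $\bS_{\widetilde Z}$. With our orientations, the moving part has square root Euler class $e(\TT_\fX^{>0})\,e(\TT_f^{\mathrm{mov}})\,e(\TT_a^{\mathrm{mov}})$.

Apply the localization formula \cite[Theorem 7.1]{OT1} to $\widetilde N$. The normal bundle of $\widetilde Z$ in $a^{-1}(Z)$ is $\TT_a^{\mathrm{mov}}$. So the last factor cancels against the pushforward from $\widetilde Z$ to $a^{-1}(Z)$, and what remains is the pullback by $a$ of the displayed sum.
\end{proof}

\end{document}
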